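\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\shuffle}{\mathbin}{cyrletters}{"78}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ainf}{$A_\infty$}
\newcommand{\Cinf}{$C_\infty$}
\newcommand{\Einf}{$E_\infty$}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ot}{\otimes}
\newcommand{\p}{\partial}
\newcommand{\om}{\omega}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Denominators in the transfer of homotopy commutative structures}
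\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Cheng and Getzler proved that a contraction from a \Cinf-algebra $A$
  to a complex $B$ yields a \Cinf-structure on $B$ and a \Cinf-morphism
  $B\to A$. Over an arbitrary commutative ring, we construct a homotopy
  inverse of this morphism, and a splitting of $A$ into $B$ and a
  contractible complex, whose $n$th components have denominator $n!$.
  We prove that $n!$ is best possible for every $n$. We also give the
  cochains of a simplicial set a natural \Cinf-structure whose
  denominators are independent of the dimension. Their rate of growth is
  optimal at the prime $2$, and within $3p^{1-p}$ of optimal at an odd
  prime $p$.
\end{abstract}

\maketitle

\subsection*{Contractions}

Fix a commutative ring $R$. Complexes are cochain complexes of
$R$-modules, with no flatness or boundedness assumed.

\begin{defn}
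  A contraction from $A$ to $B$ is a triple $(f,g,H)$, in which
  $f:A\to B$ and $g:B\to A$ are maps of complexes, $H:A\to A$ has degree
  $-1$, and
  \[
    fg=1_B , \qquad gf-1_A=dH+Hd .
  \]
\end{defn}

When $A$ is an \Ainf-algebra, so is $B$, and both $f$ and $g$ extend to
\Ainf-morphisms by formulas with integer coefficients (Markl
\cite{Markl}). When $A$ is a \Cinf-algebra over a field of characteristic
zero, Cheng and Getzler \cite{CG} show that the structure on $B$ and the
extension of $g$ are \Cinf.

To invert the extension of $g$, one needs a \Cinf-extension of $f$, and
here the known results assume that $\Q\subset R$ (Berglund
\cite{Berglund}, Loday and Vallette \cite[Chap.~10]{LV}, Markl and Rogers
\cite{MR}; for forms on the interval, see Bandiera and Sch\"atz
\cite{BS}). Berglund's formula, for instance, averages over a symmetric
group at each step of a recursion. We will determine exactly how much
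division is required.

\subsection*{\Cinf-algebras and the shuffle bialgebra}

We use the grading of \cite{CG}, in which all operations have degree
$1$. Let $TA=\bigoplus_{n\ge0}A^{\ot n}$, let $T_NA$ be the span of the
words of length at most $N$, and let $\pi:TA\to A$ be the projection. The
deconcatenation coproduct $\Delta$ and the shuffle product $\shuffle$
make $TA$ a bialgebra. By a \emph{shuffle} we mean a product
$a\shuffle b$ of two nonempty words.

All coalgebra maps will fix the empty word, and all coderivations will
kill it. A coalgebra map $F:TA\to TB$ is determined by its components
$F_n=\pi F|_{A^{\ot n}}$, $n\ge1$, which may be chosen freely, and the same
goes for a coderivation. The map $F$ is invertible if $F_1$ is.

\begin{defn}
  An \Ainf-structure on $A$ is a coderivation $\delta_A$ of $TA$ of
  degree $1$ and square zero, with components $m_1^A=d,m_2^A,\dots$. An
  \Ainf-morphism is a coalgebra map $F$ with $\delta_BF=F\delta_A$. The
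  structure or morphism is \Cinf\ if its components vanish on shuffles.
\end{defn}

We record a standard reformulation.

\begin{lem}
  \label{hopf}
  A coalgebra map (respectively, coderivation) is an algebra map
  (respectively, derivation) for $\shuffle$ if and only if its
  components vanish on shuffles.
\end{lem}
\begin{proof}
  The coalgebra maps $F\circ\shuffle$ and $\shuffle\circ(F\ot F)$ from
  $TA\ot TA$ to $TB$ are equal if and only if they become equal after
  applying $\pi$. They agree on $a\ot b$ if one of the words is empty,
  and otherwise $\pi(Fa\shuffle Fb)=0$. For a coderivation $\delta$,
  compare in the same way $\delta\circ\shuffle$ and
  $\shuffle\circ(\delta\ot1+1\ot\delta)$, which are coderivations along
  $\shuffle$.
\end{proof}

\begin{defn}
  A \Cinf-morphism \emph{through arity $N$} is a sequence
  $F_1,\dots,F_N$ vanishing on shuffles, with $\delta_BF=F\delta_A$ on
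  $T_NA$.

  A \emph{factorial morphism} $F:A\to B$ is a sequence of $R$-linear maps
  $\varphi_n:A^{\ot n}\to B$ such that, for every $N$, the maps
  $F_n=\varphi_n/n!$, $n\le N$, form a \Cinf-morphism through arity $N$
  over $R[1/N!]$.
\end{defn}

Identities between factorial morphisms are likewise understood on $T_N$
over $R[1/N!]$, for every $N$. If $A$ and $B$ are torsion-free abelian
groups, a factorial morphism is just a \Cinf-morphism $A\ot\Q\to B\ot\Q$
with $n!\,F_n$ integral. Over a field of characteristic $p$, it gives a
\Cinf-morphism through arity $p-1$.

\subsection*{The tree formula over a commutative ring}

Let $(f,g,H)$ be a contraction from an \Ainf-algebra $A$ to $B$. The sums
over trees of Kontsevich and Soibelman \cite{KS} are generated by
$m_1^B=d$, $G_1=g$ and, for $n\ge2$,
\begin{equation}
  \label{tree}
  m_n^B=fU_n , \quad G_n=HU_n , \quad
  U_n=\sum_{k\ge2}\ \sum_{n_1+\dots+n_k=n}
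  m_k^A(G_{n_1}\ot\dots\ot G_{n_k}) .
\end{equation}
Over any ring, they define an \Ainf-structure on $B$ and an
\Ainf-morphism $G:B\to A$ \cite{Markl}. The next statement is the theorem
of Cheng and Getzler. We include a proof to show that it does not depend
on the ring.

\begin{prop}
  \label{CG}
  If $A$ is a \Cinf-algebra, then $B$ and $G$ are \Cinf.
\end{prop}
\begin{proof}
  Suppose that $G_1,\dots,G_{n-1}$ vanish on shuffles, and let $G'$ be
  the coalgebra map with these components and no others. By
  Lemma~\ref{hopf}, $G'$ takes shuffles to sums of shuffles. Since $U_n$
  is the restriction of $\pi\delta_AG'$ to $B^{\ot n}$, it vanishes on
  shuffles, and hence so do $m_n^B$ and $G_n$.
\end{proof}

\subsection*{Inverting the transfer}

Put $K=\ker f$ and $q=1-gf:A\to K$. Give $B\oplus K$ the \Cinf-structure
whose differential is that of the direct sum, and whose higher operations
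are those of $B$, vanishing whenever an argument lies in $K$. Let
$\iota:TB\to T(B\oplus K)$ be the inclusion, and let $\Omega=R[t,dt]$ be
the algebra of polynomial forms on the interval.

Our main theorem follows. Over a field of characteristic zero, and
without the bound on denominators, it is the usual decomposition theorem
(compare \cite[Sect.~10.4]{LV}).

\begin{thm}
  \label{main}
  Let $A$ be a \Cinf-algebra over a commutative ring $R$, let $(f,g,H)$
  be a contraction from $A$ to $B$, and let $G:B\to A$ be the
  \Cinf-morphism \eqref{tree}.
  \begin{enumerate}
  \item There are mutually inverse factorial morphisms
    $\Theta:A\to B\oplus K$ and $\Theta^{-1}:B\oplus K\to A$, with
    $\Theta_1=(f,q)$ and $\Theta G=\iota$.
  \item There is a factorial morphism $F:A\to B$ with $F_1=f$ and
    $FG=1_B$.
  \item There is a factorial morphism $A\to\Omega\ot A$ which restricts
    to $GF$ at $t=0$ and to $1_A$ at $t=1$.
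  \end{enumerate}
\end{thm}

No side conditions are imposed on $H$. The proof consists of two changes
of coordinates. The first requires no division, and produces an operator
that commutes with the differential and has integer eigenvalues. The
second diagonalizes this operator. It is a formal linearization in the
manner of Poincar\'e; the idea of deducing a splitting theorem from the
linearization of an Euler-like vector field is that of Bursztyn, Lima and
Meinrenken \cite{BLM}. All of the identities needed in the second step
follow from one lemma.

\begin{lem}
  \label{rigid}
  Let $M$ and $M'$ be $R[1/N!]$-modules graded by weights $0,\dots,N$,
  and write $W$ for multiplication by the weight. Let $E$ and $E'$ be
  operators on $M$ and $M'$ such that $E-W$ and $E'-W$ strictly lower
  weight. If $L:M\to M'$ strictly lowers weight and $E'L=LE$, then $L=0$.
\end{lem}
\begin{proof}
  Write $L=L_1+\dots+L_N$, where $L_r$ lowers weight by $r$. If $L_i=0$
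  for $i<r$, the part of $E'L-LE$ lowering weight by $r$ is
  $WL_r-L_rW=-rL_r$. Thus $L_r=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
  The operator $h=-qH|_K$ satisfies $dh+hd=1_K$.

  \emph{First change of coordinates.} Let $Tf:TA\to TB$ apply $f$ to
  each letter. The bialgebra map $Tf\circ G$ has linear part $1_B$, so we
  may form the bialgebra map
  \[
    \rho=(Tf\circ G)^{-1}\circ Tf:TA\to TB .
  \]
  It satisfies $\rho_1=f$ and $\rho G=1$. Define linear maps $TA\to K$ by
  \[
    \kappa'=q\pi(1-G\rho) , \qquad \kappa=dh\kappa'+h\kappa'\delta_A .
  \]
  Both vanish on shuffles by Lemma~\ref{hopf}, and both restrict to $q$
  on $A$. Since $\kappa'G=0$ and $\delta_AG=G\delta_B$, we have
  \begin{equation}
    \label{kappa}
    \kappa G=0 , \qquad \kappa\delta_A=dh\kappa'\delta_A=d\kappa .
  \end{equation}

  Let $\Phi:TA\to T(B\oplus K)$ be the coalgebra map with
  $\pi\Phi=(\pi\rho,\kappa)$. It is a bialgebra map whose linear part
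  $(f,q)$ is an isomorphism of complexes, so it is invertible over $R$.
  By \eqref{kappa}, $\Phi G=\iota$. Consider the \Cinf-structure
  $\delta'=\Phi\delta_A\Phi^{-1}$, with components $m'_n$. The second
  equation of \eqref{kappa} says that $m'_n$ takes values in $B$ for
  $n\ge2$. The equation $\delta'\iota=\iota\delta_B$ says that $m'_n$
  restricts to $m_n^B$ on $B^{\ot n}$.

  Define the weight of a word in $T(B\oplus K)$ to be the number of its
  letters lying in $K$. By what we have just seen,
  $\delta'=\delta_0+\delta_+$, where $\delta_0$ is the structure on
  $B\oplus K$ defined before the theorem, which preserves weight, and
  $\delta_+$ strictly lowers both weight and length.

  Extend $h$ by zero on $B$, and then to a coderivation $\hat h$ with no
  higher components. The graded commutator $[\delta_0,\hat h]$ is a
  coderivation whose only component is the projection onto $K$, so it
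  equals the weight operator $W$. Therefore
  \[
    E=[\delta',\hat h]=W+Y_1+Y_2+\cdots ,
  \]
  where $Y_i$ lowers weight by $i$ and strictly lowers length. The
  operator $E$ is a coderivation and a derivation, and it commutes with
  $\delta'$.

  \emph{Second change of coordinates.} Define operators on
  $T(B\oplus K)$, over $R$, by $\psi_0=\psi'_0=1$ and
  \[
    \psi_r=-\sum_{i=1}^r\frac{(r-1)!}{(r-i)!}\,\psi_{r-i}Y_i , \qquad
    \psi'_r=\sum_{i=1}^r\frac{(r-1)!}{(r-i)!}\,Y_i\psi'_{r-i} .
  \]
  The coefficients are integers. Both $\psi_r$ and $\psi'_r$ lower weight
  by $r$, so they vanish on words of length less than $r$. Fix $N$, work
  over $R[1/N!]$, and on $T_N(B\oplus K)$ put
  \[
    \Psi=\sum_{r=0}^N\frac{\psi_r}{r!} , \qquad
    \Psi'=\sum_{r=0}^N\frac{\psi'_r}{r!} .
  \]
  The recursions amount to $W\Psi=\Psi E$ and $E\Psi'=\Psi'W$.

  Write $E^{(2)}=E\ot1+1\ot E$, acting on pairs of words of total length
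  at most $N$, and define $W^{(2)}$ similarly. Each map $L$ in the
  following table strictly lowers weight, and intertwines the operators
  shown on its source and target.
  \[
    \begin{array}{c|c|c}
      L & \text{source} & \text{target} \\ \hline
      \Psi'\Psi-1 & E & E \\
      \Psi\Psi'-1 & W & W \\
      \Delta\Psi-(\Psi\ot\Psi)\Delta & E & W^{(2)} \\
      \Psi\circ\shuffle-\shuffle\circ(\Psi\ot\Psi) & E^{(2)} & W \\
      \Psi\delta'-\delta_0\Psi & E & W
    \end{array}
  \]
  By Lemma~\ref{rigid}, all five vanish. Thus $\Psi$ and $\Psi'$ are
  mutually inverse \Cinf-morphisms through arity $N$ between $\delta'$
  and $\delta_0$. They are the identity on words of length $1$ and on
  words of weight $0$.

  \emph{Conclusion.} Put $\Theta=\Psi\Phi$ and
  $\Theta^{-1}=\Phi^{-1}\Psi'$. On words of length $n$,
  \[
    n!\,\Theta_n=\sum_{r=0}^n\frac{n!}{r!}\,\pi\psi_r\Phi , \qquad
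    n!\,(\Theta^{-1})_n=\sum_{r=0}^n\frac{n!}{r!}\,\pi\Phi^{-1}\psi'_r .
  \]
  The right-hand sides are defined over $R$ and do not depend on $N$.
  This proves (1). For (2), compose $\Theta$ with the projection
  $B\oplus K\to B$, which is a strict morphism.

  For (3), define $S:B\oplus K\to\Omega\ot(B\oplus K)$ by
  \[
    S(b+a)=b+t\,a+dt\,ha , \qquad b\in B,\ a\in K .
  \]
  This is a map of complexes, and it is a strict morphism because the
  higher operations involve only $B$. Extend $\Theta^{-1}$ linearly over
  $\Omega$. Then $\Theta^{-1}S\Theta$ has the required values at $t=0$
  and $t=1$. Since $S$ preserves weight, its $n$th component is
  \[
    \sum_{r+r'\le n}\frac1{r!\,r'!}\,
    \pi\Phi^{-1}\psi'_{r'}\,(TS)\,\psi_r\Phi ,
  \]
  and $r!\,r'!$ divides $n!$.
\end{proof}

\begin{rem}
  The proof gives a closed formula for $F$. The operator
  $E_A=\Phi^{-1}E\Phi$ is defined over $R$ and equals
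  $\Theta^{-1}W\Theta$. On words of length at most $n$, the projection
  onto weight $0$ is $\prod_{j=1}^n(1-W/j)$, and its conjugate by
  $\Theta$ is $GF$. Since $F=\rho GF$,
  \[
    F_n=\frac1{n!}\,\pi\rho\,(1-E_A)(2-E_A)\cdots(n-E_A)
    \Big|_{A^{\ot n}} .
  \]
  If $fH=0$, then $\pi\rho$ is simply $f\pi$.
\end{rem}

\begin{cor}
  Let $B'$ be any \Cinf-structure on the complex $B$ for which $g$
  extends to a \Cinf-morphism $G':B'\to A$. Then there is a factorial
  morphism from $B'$ to the transferred structure whose linear part is
  the identity.
\end{cor}
\begin{proof}
  Take $FG'$. Its $n$th component is linear in $F_1,\dots,F_n$.
\end{proof}

\subsection*{Sharpness of the bound}

The first part of the next theorem shows that the hypothesis on the ring
cannot be weakened, even for strictly commutative algebras. The second
shows that no factor of $n!$ can be saved, even by choosing a different
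$f$.

\begin{thm}
  \label{sharp}
  \leavevmode
  \begin{enumerate}
  \item Let $R$ be a commutative ring. The map $f$ extends to a
    \Cinf-morphism through arity $N$, for every contraction of every
    \Cinf-algebra over $R$, if and only if $N!$ is invertible in $R$.
  \item Over $R=\Z[s^2,s^3]$, there is a \Cinf-algebra $A$, free of rank
    $3$, with a contraction to a free module $B$ of rank $1$, having the
    following property. For every \Cinf-quasi-isomorphism
    $F:A\ot\Q\to B\ot\Q$ and every $n$, an integer which clears the
    denominators of $F_1,\dots,F_n$ is divisible by $n!$.
  \end{enumerate}
\end{thm}

For the second part we pass to duals. If $A$ is free of finite rank, the
graded dual of $TA$ is the algebra of noncommutative power series in a
basis of $A^*$. A series without constant term vanishes on shuffles
exactly when it is primitive. Thus a \Cinf-structure is a continuous
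differential $\p$ on this algebra taking generators to primitive
series. Let $B=Re$, with $|e|=-1$ and $m_2(e,e)=e$. With a suitable sign
for the dual generator, a \Cinf-morphism $A\to B$ is a primitive series
$\om$ of degree $1$ such that
\begin{equation}
  \label{MC}
  \p\om+\om^2=0 .
\end{equation}
Up to sign, the coefficients of the words of length $n$ in $\om$ are the
matrix entries of $F_n$.

Consider generators $u$ of degree $0$ and $v,y$ of degree $1$, with
\begin{equation}
  \label{uvy}
  \p u=v , \qquad \p v=0 , \qquad \p y=-y^2 .
\end{equation}
Write $\xi=[u,-]$ and $\theta=\xi y-v$.

\begin{lem}
  \label{gauge}
  Over a $\Q$-algebra, the only primitive solution of \eqref{MC} with
  linear part $y-cv$ is
  \[
    \om=y+\frac{e^{c\xi}-1}{\xi}\,\theta .
  \]
\end{lem}
\begin{proof}
  This series is the gauge transform
  $e^{cu}ye^{-cu}-\p(e^{cu})e^{-cu}$ of $y$, so it is a solution. Suppose
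  that two solutions agree in lengths less than $n$, where $n\ge2$. Their
  difference in length $n$ is a Lie element of degree $1$, and so has the
  form $a\xi^{n-1}y+b\xi^{n-1}v$. It is killed by the length-preserving
  part of $\p$. The coefficients of $u^{n-2}vy$ and $u^{n-2}vv$ in its
  image are $a$ and $nb$. Hence $a=b=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
  (1) Sufficiency is part of Theorem~\ref{main}. For necessity, let $A$
  have basis $e,x$ in degree $-1$ and $z$ in degree $0$, the only nonzero
  operations on basis elements being $dx=z$ and $m_2(e,e)=e$. Contract
  $A$ to $B=Re$ by
  \[
    f(e)=f(x)=e , \qquad g(e)=e , \qquad H(z)=e-x .
  \]
  The transferred structure is $m_2(e,e)=e$. Suppose that $F$ extends $f$
  through arity $N$, and write $F_n(z^{n-1}x)=b_ne$, so that $b_1=1$.
  For $2\le n\le N$, the map $F_n$ kills
  \[
    z^{n-2}x\shuffle z=(n-1)z^{n-1}x+z^{n-2}xz .
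  \]
  Evaluate $\pi\delta_BF=\pi F\delta_A$ on $z^{n-2}xx$. For reasons of
  degree, only one term on the left survives, and we obtain
  \[
    b_{n-1}e=F_n(z^{n-1}x)-F_n(z^{n-2}xz)=nb_ne .
  \]
  Thus $N!\,b_N=1$.

  (2) Start with \eqref{uvy} over $\Z[s]$, and replace the generator $y$
  by $w=y-s\theta$. The operator $\nabla=\p+[y,-]$ has square zero and
  $\theta=-\nabla u$, so $\nabla\theta=0$. Also
  $\xi w-v=(1-s\xi)\theta$. It follows that
  \[
    \p w=-w^2+s^2\theta^2 , \qquad
    \theta=\sum_{j\ge0}s^j\xi^j(\xi w-v) .
  \]
  In the generators $u,v,w$, all coefficients of $\p$ lie in
  $R=\Z+s^2\Z[s]$. The square of an odd primitive element is primitive,
  so this defines a \Cinf-algebra $A$ over $R$. The vector dual to $w$
  spans a subalgebra $B\cong Re$, and the other two basis vectors span a
  contractible complement. This gives the contraction.

  A quasi-isomorphism $F$ corresponds to a solution $\om$ of \eqref{MC}
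  with linear part $aw+bv$, where $a,b\in R\ot\Q$ and $a$ is a unit. The
  coefficient of $w^2$ in \eqref{MC} gives $a=1$. In the old generators
  the linear part is $y-cv$, with $c=-s-b$. By Lemma~\ref{gauge} over
  $\Q[s]$,
  \[
    \om=w+\frac{\alpha(\xi)-1}{\xi}\,(\xi w-v) , \qquad
    \alpha(\xi)=\frac{e^{c\xi}}{1-s\xi}=\sum_{k\ge0}\alpha_k\xi^k .
  \]
  The coefficient of $u^{k-1}v$ in $\om$ is $-\alpha_k$, and
  \[
    k!\,\alpha_k=c^k+\sum_{j<k}\frac{k!}{j!}\,c^js^{k-j} .
  \]

  Let $p\le n$ be prime, and let $\nu_p$ be the Gauss valuation on
  $\Q[s]$, the least $p$-adic valuation of a coefficient. The coefficient
  of $s$ in $c$ is $-1$, so $\nu_p(c)\le0$. Take
  $k=p\lfloor n/p\rfloor$. Then $p$ divides $k!/j!$ for all $j<k$, so
  $c^k$ has smaller valuation than every other term. Hence
  $\nu_p(\alpha_k)\le-\nu_p(k!)=-\nu_p(n!)$.
\end{proof}

\subsection*{\Einf-algebras and simplicial cochains}

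Cheng and Getzler apply their theorem to Dupont's contraction, and obtain
a natural \Cinf-structure on the rational cochains of a simplicial set.
Dupont's contraction has denominators of its own, which grow with the
dimension. On $\Delta^k$, the product of a vertex cochain with the top
cochain is $1/(k+1)$ times the top cochain, so every prime already occurs
in $m_2$. We will remove this dependence on the dimension.

Let $\cE$ be the Barratt--Eccles operad over $\Z$. It contains the
associative operad, and $\cE(n)$ is a resolution of $\Z$ by finitely
generated free $\Z[S_n]$-modules. By an \Einf-algebra we mean an
$\cE$-algebra. The normalized cochains of a simplicial set are naturally
such an algebra, as is the normalization of any cosimplicial commutative
ring (Berger and Fresse \cite{BF}, Hinich and Schechtman \cite{HS}).

Let $\cP$ be the shift of $\cE$ which acts on $A[1]$ when $\cE$ acts on
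$A$. Then $\cP(n)$ is a free resolution of the sign representation, placed
in degree $n-1$. Let $\g_n\subset\cP(n)$ be the subcomplex of operations
vanishing on shuffles. By Lemma~\ref{hopf}, applied to a free algebra,
these subcomplexes are closed under $a\circ b=\sum_ia\circ_ib$. Elements
$m_n\in\g_n$ of degree $1$, $n\ge2$, define a \Cinf-structure on every
$\cP$-algebra if
\begin{equation}
  \label{struct}
  dm_n+o_n=0 , \qquad
  o_n=\sum_{\substack{i+j=n+1\\ i,j\ge2}}m_i\circ m_j .
\end{equation}

For $r\ge2$, put
\[
  c_r=
  \begin{cases}
    r , & r \text{ prime}, \\
    p^k , & r=p^k \text{ or } 2p^k, \text{ with $p$ an odd prime and }
    k\ge p , \\
    1 , & \text{otherwise},
  \end{cases}
\]
and let
\[
  D_n=\prod_{r=2}^n c_r^{\lfloor(n-1)/(r-1)\rfloor} .
\]
For $n\le26$, $D_n$ is the denominator
$\prod_pp^{\lfloor(n-1)/(p-1)\rfloor}$ of the $(n-1)$st Todd polynomial:
$D_2=2$, $D_3=12$, $D_4=24$, $D_5=720$. In general,
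$\nu_p(D_n)=\lfloor(n-1)/(p-1)\rfloor$ if $p=2$ or $n<p^p$, and for odd
$p$,
\begin{equation}
  \label{rate}
  \nu_p(D_n)\le(n-1)\Bigl(\frac1{p-1}+3p^{1-p}\Bigr) .
\end{equation}
Indeed, $(p^k-1)^{-1}+(2p^k-1)^{-1}\le\frac85p^{-k}$ for $k\ge p$, and
$\sum_{k\ge p}kp^{-k}\le\frac95p^{1-p}$.

\begin{thm}
  \label{einf}
  There is a solution $m_n\in\g_n\ot\Q$ of \eqref{struct} in which $m_2$
  is the symmetrized product and $D_nm_n\in\g_n$ for all $n$. Hence, for
  every \Einf-algebra $A$, the complex $A[1]\ot\Q$ has a natural
  \Cinf-structure in which $D_nm_n$ is an operation on $A[1]$.
\end{thm}

Since $D_iD_j$ divides $D_{i+j-1}$, the same bound holds after transfer by
\eqref{tree} along any contraction of $A[1]$ defined over $\Z$.

Over $\Q$, an obstruction-theoretic construction of a \Cinf-structure on
cochains is due to Sullivan (see \cite{CG}). Estimates of a similar kind
for Drinfeld associators were proved by Alekseev, Podkopaeva and \v Severa
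\cite{APS}. Flynn-Connolly \cite{FC}, following Cartan, uses divided
powers to give a commutative model for the d\'ecalage of the $p$-adic
cochains.

We begin by identifying the obstruction groups. Let $M_n$ be the
$S_n$-module of multilinear words in $n$ letters, modulo shuffles. Its
$\Z$-dual is $\Lie(n)$, the multilinear part of the free Lie ring
\cite{Reutenauer}. Since $\cP(n)$ is finitely generated and free in each
degree,
\[
  \g_n=\operatorname{Hom}_{S_n}(M_n,\cP(n))\cong\cP(n)\ot_{S_n}\Lie(n) ,
  \qquad H^i(\g_n)=H_{n-1-i}(S_n;\sgn\ot\Lie(n)) .
\]
Consequently, $H^i(\g_n\ot\F_p)$ is the mod $p$ homology, in degree
$2n-i$, of the spectrum $\mathbb{D}_n(S^2)$, the $n$th layer of the
Goodwillie tower of the identity at $S^2$. This homology is known.

\begin{thm}[Arone and Mahowald \cite{AM}; see also \cite{AC,Kjaer}]
  \label{AM}
  The mod $2$ homology of $\mathbb{D}_n(S^2)$ vanishes unless $n=2^k$. In
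  that case, it has a basis indexed by the sequences $(s_1,\dots,s_k)$
  with $s_k\ge2$ and $s_j>2s_{j+1}$, in degrees $2+\sum_j(s_j-1)$.

  For $p$ odd, the mod $p$ homology vanishes unless $n=p^k$ or $n=2p^k$.
  It is then spanned by classes obtained from a class of degree $2$,
  respectively $3$, by applying $k$ operations, each of degree congruent
  to $-1$ or $-2$ modulo $2(p-1)$.
\end{thm}

\begin{lem}
  \label{kill}
  For $n\ge3$, the group $H^2(\g_n)$ is killed by $c_n$.
\end{lem}
\begin{proof}
  We first show that it is killed by $n$. By the Dynkin--Specht--Wever
  theorem \cite{Reutenauer}, multiplication by $n$ on $\Lie(n)$ factors
  through $\Z[S_n]$, so $n$ kills the group homology in positive degrees.
  This covers $n\ge4$. For $n=3$, the coinvariants of $\sgn\ot\Lie(3)$
  are generated by $[x_1,[x_2,x_3]]$, and the Jacobi identity shows that
  three times this class is zero.

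  Thus $H^2(\g_n)$ is finite. Suppose that $p$ divides its order. By the
  universal coefficient theorem, $H^i(\g_n\ot\F_p)$ is nonzero for both
  $i=1$ and $i=2$.

  If $p=2$, then $n=2^k$. In Theorem~\ref{AM} we have
  $s_{k-j}\ge3\cdot2^j-1$, so all classes have degree at least
  $3n-2k-1$. Hence $i\le2k+1-2^k\le1$, a contradiction.

  If $p$ is odd, then $n=p^k$ or $2p^k$ with $k\ge1$. By
  Theorem~\ref{AM}, a nonzero group $H^i(\g_n\ot\F_p)$ has $i\equiv l$,
  respectively $i\equiv l+1$, modulo $2(p-1)$, for some $l$ with
  $k\le l\le2k$. Taking $i=1$, respectively $i=2$, gives $l\equiv1$, so
  $k=1$ or $k\ge p$. The case $n=2p$ is excluded by $i=1$, since neither
  $1$ nor $2$ is divisible by $2(p-1)$. In the remaining cases, $c_n$ is
  the $p$-part of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{einf}]
  Let $\mu\in\cP(2)$ be the associative product and $\tau$ the
  transposition. Then $m_2=\frac12(\mu-\mu\tau)$ is a cocycle, and
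  $2m_2\in\g_2$.

  Suppose that $m_2,\dots,m_{n-1}$ have been found, where $n\ge3$. The
  coderivation with components $d,m_2,\dots,m_{n-1}$ commutes with its
  square, whose first possibly nonzero component is $o_n$. Hence
  $do_n=0$. If $i+j=n+1$ and $i,j<n$, the factor indexed by $r=n$ occurs
  in neither $D_i$ nor $D_j$, and superadditivity of the floor function
  shows that $D_iD_j$ divides $D_n/c_n$. So $(D_n/c_n)o_n$ is a cocycle
  of $\g_n$. By Lemma~\ref{kill}, $D_no_n=-da$ for some $a\in\g_n$, and
  we put $m_n=a/D_n$.
\end{proof}

\begin{cor}
  \leavevmode
  \begin{enumerate}
  \item On the rational cochains of simplicial sets, the structure of
    Theorem~\ref{einf} is naturally \Cinf-isomorphic to that of Cheng and
    Getzler.
  \item Let $A$ be an \Einf-algebra over $\Z_{(p)}$. Then $A$, with the
    rescaled product $(a,b)\mapsto p\,ab$, is naturally
    \Ainf-isomorphic over $\Z_{(p)}$ to a \Cinf-algebra.
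  \end{enumerate}
\end{cor}
\begin{proof}
  Suppose that two solutions of \eqref{struct} in some operad agree below
  arity $n$. Their difference in arity $n$ is a cocycle. If it equals
  $d\phi$, conjugation by the coalgebra map with components $1$ and
  $\pm\phi$ makes them agree through arity $n$. The composite of these
  maps over all $n$ converges.

  For (1), use the shifted operad of natural operations on rational
  normalized cochains. Its cohomology in arity $n$ is one-dimensional,
  lies in degree $n-1$, and is detected on a point \cite{HS}. Over $\Q$,
  the operations vanishing on shuffles form a direct summand of this
  complex. Hence $\phi$ exists, and may be taken to vanish on shuffles,
  for $n\ge3$. The same holds for $n=2$, because the two products agree
  on a point.

  For (2), note that $\nu_p(D_n)\le n-1$ for every $p$. Thus the elements
  $p^{n-1}m_n$ solve \eqref{struct} in $\g_n\ot\Z_{(p)}$. Compare this
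  solution with $(p\mu,0,0,\dots)$ in $\cP\ot\Z_{(p)}$. The binary
  operations are cohomologous, and $H^1(\cP(n))=0$ for $n\ge3$.
\end{proof}

A lower bound for the denominators comes from the interval. The formula
\eqref{LS} below is that of Lawrence and Sullivan \cite{LS}, and appears
in dual form in \cite{CG}. Its uniqueness is also known (see Parent and
Tanr\'e \cite{PT}); here it follows at once from Lemma~\ref{gauge}.

\begin{prop}
  \label{interval}
  Consider any natural \Cinf-structure on rational normalized cochains
  which is the usual product on a point. If $n-1=(p-1)p^j$, then on
  $\Delta^1$ the denominator of $m_n$ is divisible by $p^{(n-1)/(p-1)}$.
\end{prop}
\begin{proof}
  Let $y,y'$ be the dual generators given by the vertices, and $u$ the
  one given by the edge. By naturality, we may choose their signs so that
  $y$ and $y'$ satisfy \eqref{MC} and $v=\p u$ has linear part $y-y'$.
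  Then $u,v,y$ is a system of primitive generators satisfying
  \eqref{uvy}, and $y'$ has linear part $y-v$. Lemma~\ref{gauge} with
  $c=1$ gives
  \begin{equation}
    \label{LS}
    \p u=\frac{\xi}{e^\xi-1}\,(e^\xi y-y') .
  \end{equation}
  The coefficient of $u^{n-1}y'$ is $-B_{n-1}/(n-1)!$, where $B_{n-1}$ is
  a Bernoulli number. For $n-1=(p-1)p^j$, the von Staudt--Clausen theorem
  gives $\nu_p(B_{n-1})=-1$, while $\nu_p((n-1)!)=p^j-1$.
\end{proof}

\begin{rem}
  By Proposition~\ref{interval}, the rate $1/(p-1)$ cannot be lowered.
  So the rate of growth in Theorem~\ref{einf} is optimal at $p=2$, and
  by \eqref{rate} it is within $3p^{1-p}$ of optimal at odd $p$. We do
  not know whether the additional factors, which begin in arity $p^p$,
  are necessary. Unlike the structure of \cite{CG}, that of
  Theorem~\ref{einf} depends on choices, and we do not claim that it is
  strictly unital.
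\end{rem}

\begin{thebibliography}{99}

\bibitem{APS} A. Alekseev, M. Podkopaeva and P. \v Severa, \emph{On
  rational Drinfeld associators}, arXiv:1002.2331.

\bibitem{AC} O. Antol\'{\i}n Camarena, \emph{The mod $2$ homology of free
  spectral Lie algebras}, arXiv:1611.08771.

\bibitem{AM} G. Arone and M. Mahowald, \emph{The Goodwillie tower of the
  identity functor and the unstable periodic homotopy of spheres},
  Invent. Math. \textbf{135} (1999).

\bibitem{BS} R. Bandiera and F. Sch\"atz, \emph{How to discretize the
  differential forms on the interval}, arXiv:1607.03654.

\bibitem{BF} C. Berger and B. Fresse, \emph{Combinatorial operad actions
  on cochains}, Math. Proc. Cambridge Philos. Soc. \textbf{137} (2004).

\bibitem{Berglund} A. Berglund, \emph{Homological perturbation theory for
  algebras over operads}, Algebr. Geom. Topol. \textbf{14} (2014);
  arXiv:0909.3485.

\bibitem{BLM} H. Bursztyn, H. Lima and E. Meinrenken, \emph{Splitting
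  theorems for Poisson and related structures}, J. Reine Angew. Math.
  \textbf{754} (2019).

\bibitem{CG} X. Z. Cheng and E. Getzler, \emph{Transferring homotopy
  commutative algebraic structures}, J. Pure Appl. Algebra \textbf{212}
  (2008).

\bibitem{FC} O. Flynn-Connolly, \emph{A $p$-adic de Rham complex},
  arXiv:2501.10164.

\bibitem{HS} V. Hinich and V. Schechtman, \emph{On homotopy limit of
  homotopy algebras}, in: $K$-theory, arithmetic and geometry, Lecture
  Notes in Math. \textbf{1289}, Springer, 1987.

\bibitem{Kjaer} J. J. Kjaer, \emph{On the odd primary homology of free
  algebras over the spectral Lie operad}, J. Homotopy Relat. Struct.
  \textbf{13} (2018); arXiv:1608.06605.

\bibitem{KS} M. Kontsevich and Y. Soibelman, \emph{Homological mirror
  symmetry and torus fibrations}, in: Symplectic geometry and mirror
  symmetry, World Scientific, 2001.

\bibitem{LS} R. Lawrence and D. Sullivan, \emph{A formula for
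  topology/deformations and its significance}, Fund. Math. \textbf{225}
  (2014).

\bibitem{LV} J.-L. Loday and B. Vallette, \emph{Algebraic operads},
  Springer, 2012.

\bibitem{Markl} M. Markl, \emph{Transferring \Ainf\ (strongly homotopy
  associative) structures}, Rend. Circ. Mat. Palermo (2) Suppl.
  \textbf{79} (2006), 139--151.

\bibitem{MR} M. Markl and C. L. Rogers, \emph{Which homotopy algebras
  come from transfer?}, Proc. Amer. Math. Soc. \textbf{150} (2022),
  975--990.

\bibitem{PT} P.-E. Parent and D. Tanr\'e, \emph{Lawrence--Sullivan models
  for the interval}, Topology Appl. \textbf{159} (2012).

\bibitem{Reutenauer} C. Reutenauer, \emph{Free Lie algebras}, Oxford
  University Press, 1993.

\end{thebibliography}

\end{document}
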